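# Sobolev embeddings into Morrey and Campanato spaces beyond John domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavaliere, Cianchi, Pick and Slavíková characterized the embeddings of higher-order rearrangement-invariant Sobolev spaces into Morrey and Campanato spaces on John domains. We prove a necessary and sufficient criterion that contains theirs and also holds on every bounded Gromov hyperbolic domain. This includes every bounded finitely connected planar domain, with no boundary regularity. The oscillation on balls may be measured in any rearrangement-invariant norm, modulo polynomials of any degree. The method also extends the Shvartsman–Zobin description of planar Sobolev extension domains to Gromov hyperbolic domains in $\mathbb R^n$.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $|\Omega|=1$. Put $d(y)=\operatorname{dist}(y,\partial\Omega)$, fix $x_0\in\Omega$, and let $B_0=B(x_0,d(x_0)/2)$. Throughout,
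$$B=B(x,r)\subset\Omega,\qquad b=|B|,\qquad m\ge1,\qquad k\ge-1,\qquad \ell=m-k-1,$$
with $m,k$ integers.

Let $X,Y$ be rearrangement-invariant (r.i.) Banach function norms on $(0,1)$ in the sense of [BS], normalized by $\|1\|_X=\|1\|_Y=1$. Their associate norms are $X',Y'$. For a set $S$, put $\|v\|_{Y(S)}=\|(v\chi_S)^*(|S|\,\cdot)\|_Y$, and let $\langle v\rangle_S$ be the mean of $v$ over $S$. Thus $\langle|v|\rangle_S\le\|v\|_{Y(S)}\le\|v\|_{L^\infty(S)}$.

We use the space $V^mX(\Omega)$ of all $u\in W^{m,1}_{\rm loc}(\Omega)$ with
$$\|u\|:=\|\nabla^mu\|_{X(\Omega)}+\|u\|_{L^1(B_0)}<\infty .$$
It contains $W^mX(\Omega)$, which is normed by $\sum_{j\le m}\|\nabla^ju\|_{X(\Omega)}$. The two spaces coincide whenever $\Omega$ supports the Poincaré inequality in $X$. This holds for every $X$ if the reciprocal of the isoperimetric function of $\Omega$ is integrable at $0$ [CPS], for instance on John domains and on power cusps [M].

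Let $\mathcal P_k$ be the polynomials of degree at most $k$, with $\mathcal P_{-1}=\{0\}$. Set
$$E(u;B)=\inf_{P\in\mathcal P_k}\|u-P\|_{Y(B)},\qquad \Phi(B)=\sup_{\|u\|\le1}E(u;B).$$
For a positive function $\omega$ of balls, the space $\mathcal L^{k,\omega}_Y(\Omega)$ is defined by the seminorm $\sup_{B\subset\Omega}E(u;B)/\omega(B)$. For $Y=L^1$ this is a Morrey space if $k=-1$ and a Campanato space if $k\ge0$.

### 1.2. Previous results

The best general result I know is [CCPS, Theorems 2.1 and 2.5], which extends the first-order theorem of [CP]. It assumes that $Y=L^1$, that $k\le m-1$, and that $\omega$ depends only on $r$ and is bounded below away from $r=0$. It also assumes that $\Omega$ is a *John domain*: every point is joined to $x_0$ by an arclength-parametrized curve $\gamma$ with $d(\gamma(t))\ge ct$. Then $W^mX(\Omega)\to\mathcal L^{k,\omega}_{L^1}(\Omega)$ if and only if, for small balls,
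$$r^{k+1}\|s^{\ell/n-1}\chi_{(b,1)}\|_{X'}\le C\omega(B)\ \ (\ell\ge1),\qquad r^{m-n}\|\chi_{(0,b)}\|_{X'}\le C\omega(B)\ \ (\ell=0).\tag{1}$$
That paper uses a specific polynomial $P_B^ku$ in place of the infimum. We prove our upper bound for this polynomial, so our results hold with either definition. A fractional Orlicz analogue of (1) on $\mathbb R^n$ is in [ACPS].

On irregular domains, [CPS] gives embeddings into r.i. spaces that are sharp for classes of domains, rather than for each domain. Geometric criteria for individual domains were found by Buckley and Koskela [BK1, BK2] for first-order $L^p$ inequalities. Zobin [Z] and Shvartsman and Zobin [SZ] found such criteria for higher-order extension in the plane.

### 1.3. New results

Let $\kappa(y,z)=\inf\int_\gamma ds/d$ be the quasihyperbolic metric, the infimum being over curves in $\Omega$ from $y$ to $z$. A *system of curves* is a choice, for each $x\in\Omega$, of a curve $\gamma_x\subset\Omega$ from $x$ to $x_0$.

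**Definition.** Given $A\ge1$, call $z\in\gamma_x$ *remote* if $\min(|z-x|,|z-x_0|)>Ad(z)$. The system is *separating* if, for some $A$, condition (S1) holds for all $x$. It is *slicing* if (S2) holds as well.

- **(S1)** For each remote $z\in\gamma_x$ there is a relatively closed set $\Sigma_z\subset\Omega\cap\overline B(z,Ad(z))$ that meets every curve in $\Omega$ from $x$ to $x_0$.
- **(S2)** If $z,z'\in\gamma_x$ are remote and $\kappa(z,z')>A$, then every curve in $\Omega$ meeting $\Sigma_z$ and $\Sigma_{z'}$ has diameter at least $(d(z)+d(z'))/A$.

These are variants of the conditions in [BK1, BK2]. The separation property of [BK1] implies (S1). John curves are slicing, because they have no remote points when $A$ is large.

Define
$$L(b)=\sup_{f\ge0,\ \|f\|_X\le1}\Big\|\,t\mapsto\int_{bt}^bf(s)s^{m/n-1}ds\Big\|_Y .$$
For $\ell\ge1$, let $T_x=\bigcup_{z\in\gamma_x}B(z,d(z)/2)$ and
$$K_x(y)=\frac{(|x-y|+d(y))^{\ell-1}}{d(y)^{n-1}}\chi_{T_x}(y),\qquad G(x)=\|K_x\|_{X'(\Omega)},\qquad I(b)=\|(s+b)^{-(1-\ell/n)_+}\|_{X'}.$$
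Finally, put
$$\Psi(B)=\begin{cases}L(b)+r^{k+1}\big(I(b)+G(x)\big),&\ell\ge1,\\ L(b),&\ell\le0.\end{cases}$$

**Theorem A.** *For every $\Omega$ and every system of curves, $\Phi(B)\le C\Psi(B)$. Conversely, $\Psi(B)\le C\Phi(B)$ in each of the following cases:*

1. *$\ell\le0$;*
2. *the system is slicing;*
3. *the system is separating and the Hardy–Littlewood maximal operator $M$ is bounded on $X'(\Omega)$, as happens for $X=L^p$, $1\le p<\infty$.*

*The constants are independent of $B$. They depend on $X$ only through the norm of $M$ in case 3.*

The domain $\Omega$ is *Gromov hyperbolic* if, for some $\delta$, each side of every geodesic triangle in $(\Omega,\kappa)$ lies within distance $\delta$ of the other two. Quasiconformal images of uniform domains are Gromov hyperbolic [BHK]. By Koebe's circle domain theorem, so is every bounded finitely connected planar domain.

**Theorem B.** *In a Gromov hyperbolic domain, quasihyperbolic geodesics form a slicing system.*

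**Corollary C.** *Let $\Omega$ be a John domain with its John curves, or a Gromov hyperbolic domain with its geodesics. For all $m,k,X,Y,\omega$,*
$$V^mX(\Omega)\to\mathcal L^{k,\omega}_Y(\Omega)\quad\Longleftrightarrow\quad\sup_{B\subset\Omega}\frac{\Psi(B)}{\omega(B)}<\infty .$$

For John domains, $Y=L^1$ and $k\le m-1$, this reduces to (1); see §6.1. Section 6 also proves the following.

- Among domains with a separating system, (1) is the correct criterion for $V^mX$ only on John domains.
- On cusps the optimal target is explicit, and the equivalence of Morrey and Marcinkiewicz embeddings from [CCPS] fails.
- The extension theorems of [Z, SZ] hold for Gromov hyperbolic domains in every dimension.

If $W^mX(\Omega)\ne V^mX(\Omega)$, the criterion remains sufficient for $W^mX$, but necessity is claimed only for $V^mX$.

The main work is the lower bound for $G$. First-order test functions built from the inner distance do not have controlled higher derivatives, and [SZ] reports finding no direct generalization of that method. We show that slices which are thick in the sense of *diameter* carry smooth cutoffs (Lemma 2), and that Gromov hyperbolic domains have such slices (Proposition 4).

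## 2. Preliminaries

We use the following standard facts.

**(F1)** A linear operator between nonatomic probability spaces that is bounded by $C$ on $L^1$ and on $L^\infty$ is bounded by $C$ on $X$. Dilations are bounded on $X$, and $X''=X$. See [BS].

**(F2)** The space $(\Omega,\kappa)$ is geodesic [GO]. One has $|\log(d(y)/d(z))|\le\kappa(y,z)$ and $|y-z|\le e^{\kappa(y,z)}d(z)$. If $|y-z|\le td(z)$ with $t<1$, then $\kappa(y,z)\le\log\frac1{1-t}$.

**(F3)** For a ball $D\subset\Omega$ of radius $\rho$, let $P^j_Dv\in\mathcal P_j$ be the polynomial whose derivatives of order at most $j$ have the same means on $D$ as those of $v$. Put $P_D^{-1}v=0$. For $j\ge1$ and a.e. $\xi\in D$,
$$\langle|v-P_D^{j-1}v|\rangle_D\lesssim\rho^j\langle|\nabla^jv|\rangle_D,\qquad |v-P^{j-1}_Dv|(\xi)\lesssim\int_D\frac{|\nabla^jv(y)|}{|\xi-y|^{(n-j)_+}}\,dy .$$
For $j\ge n$, the second estimate comes from $W^{n,1}\subset L^\infty$.

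**A net on the curve.** Fix $B$ and suppose $\ell\ge1$. Put
$$w_z=(|x-z|+d(z))^{\ell-1}d(z)^{1-n},\qquad R(y)=(r+|x-y|)^{-(n-\ell)_+}.$$
Rearranging $R$ gives $\|R\|_{X'(\Omega)}\lesssim I(b)$.

Choose a maximal set $\mathcal Z\subset\gamma_x$ for which the balls $B(z,d(z)/100)$ are disjoint. It is finite. By maximality, the balls $B(z,d(z)/40)$ cover $\gamma_x$. Hence the balls $D_z=B(z,2d(z)/3)$ cover $T_x$.

By (F2) and a volume count,
$$\#\{z\in\mathcal Z:\kappa(y,z)\le t\}\le C(n,t)\qquad(y\in\Omega,\ t>0).\tag{2}$$
In particular the $D_z$ have bounded overlap. On $D_z$ we have $d(y)\approx d(z)$ and $|x-y|+d(y)\approx|x-z|+d(z)$. Therefore
$$\sum_{z\in\mathcal Z}w_z\chi_{B(z,d(z)/2)}\lesssim K_x\lesssim\sum_{z\in\mathcal Z}w_z\chi_{D_z}.\tag{3}$$

Since $\gamma_x$ is connected, there are distinct $z_1,\dots,z_J\in\mathcal Z$ such that, with $z_0=x$ and $z_{J+1}=x_0$,
$$|z_j-z_{j+1}|<d(z_j)/10\qquad(0\le j\le J).\tag{4}$$

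**Lemma 1.** *If $z\in\Omega$ and $\min(|z-x|,|z-x_0|)\le5Ad(z)$, then $w_z\lesssim R$ on $B(z,d(z))$.*

*Proof.* If $|z-x_0|\le5Ad(z)$, then $d(z)\ge d(x_0)/(5A+1)$. As $\Omega$ is bounded, $|x-z|\lesssim d(z)$ in either case. So $w_z\approx d(z)^{\ell-n}$. Since $r\le d(x)\le|x-z|+d(z)$, we also have $r+|x-y|\lesssim d(z)\lesssim1$ on $B(z,d(z))$. ∎

## 3. The upper bound in Theorem A

### 3.1. The local term

We claim that
$$\|u-P_B^{m-1}u\|_{Y(B)}\lesssim L(b)\|\nabla^mu\|_{X(\Omega)}.\tag{5}$$
Let $Hf(t)=\int_t^1f(s)s^{m/n-1}ds$, with adjoint $H'g(s)=s^{m/n-1}\int_0^sg$. By duality and Fubini's theorem,
$$L(b)=\sup_g\|h_g\|_{X'},\qquad h_g(s)=b^{m/n-1}(H'g)(s/b)\,\chi_{(0,b)}(s).\tag{6}$$
Here and in the rest of this subsection, $g\ge0$ ranges over the unit ball of $Y'$.

Define $\|f\|_{X_Y}=\sup_g\int_0^1f^*(H'g)^*$. This is a supremum of Lorentz norms. It is finite for $f=1$, and taking $g=1$ shows that it dominates $c\|f\|_{L^1}$. So it is an r.i. norm depending only on $n,m,Y$, and $H:X_Y\to Y$ is bounded.

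Let $\mathbb B$ be the centered ball of measure one. The reduction theorem ([KP, Theorem A], [CPS, Theorem 6.1]) states that boundedness of $H:X_Y\to Y$ implies $W^mX_Y(\mathbb B)\to Y(\mathbb B)$. With the Poincaré inequality, this gives
$$\|v-P^{m-1}_{\mathbb B}v\|_{Y(\mathbb B)}\lesssim\|\nabla^mv\|_{X_Y(\mathbb B)}.$$
For $v(y)=u(x+b^{1/n}y)$, the right side is at most
$$\sup_g\,b^{m/n}\int_0^1|\nabla^mu|^*(bt)\,(H'g)^*(t)\,dt=\sup_g\int_0^1|\nabla^mu|^*h_g^* .$$
Hölder's inequality and (6) give (5). This settles the case $\ell\le0$.

### 3.2. The remaining terms

Let $\ell\ge1$. By equivalence of norms on $\mathcal P_{m-1}$ and (F3),
$$\|P_B^{m-1}u-P_B^ku\|_{L^\infty(B)}\lesssim\|u-P_B^{m-1}u\|_{Y(B)}+r^{k+1}\langle|\nabla^{k+1}u|\rangle_B .$$
So it suffices to prove, for each derivative $v$ of $u$ of order $k+1$, that
$$\langle|v|\rangle_B\lesssim\int_\Omega|\nabla^\ell v|\,(R+K_x)+\|v\|_{W^{\ell-1,1}(B_0)}.\tag{7}$$
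Indeed, the last term is $\lesssim\|u\|$ and $I(b)\ge1/2$. Thus (5) and (7) give $\|u-P^k_Bu\|_{Y(B)}\lesssim\Psi(B)\|u\|$.

We use the classical chaining argument along (4). Let $D^0=B(x,d(x))$, let $D^j=B(z_j,d(z_j)/2)$ for $1\le j\le J+1$, and put $P_j=P^{\ell-1}_{D^j}v$. Averaging the pointwise bound in (F3) over $B\subset D^0$ gives
$$\langle|v-P_0|\rangle_B\lesssim\int_\Omega|\nabla^\ell v|\,R .$$

By (4), $D^j\cap D^{j+1}$ contains $B(z_j,d(z_j)/4)$. On this ball, (F3) and equivalence of norms give
$$|P_j-P_{j+1}|\lesssim d(z_j)^{\ell-n}\int_{D^j\cup D^{j+1}}|\nabla^\ell v| .$$
The polynomial $P_j-P_{j+1}$ has degree at most $\ell-1$, and $B\subset B\big(z_j,2|x-z_j|+d(z_j)\big)$. Hence
$$\|P_j-P_{j+1}\|_{L^\infty(B)}\lesssim w_{z_j}\int_{D^j\cup D^{j+1}}|\nabla^\ell v| .$$

We have $w_{z_j}\approx w_{z_{j+1}}$. Also $\sum_jw_{z_j}\chi_{D^j}\lesssim R+K_x$, by Lemma 1 for $j=0,J+1$ and by (3) for the other indices. Finally $D^{J+1}=B_0$, so $\|P_{J+1}\|_{L^\infty(\Omega)}\lesssim\|v\|_{W^{\ell-1,1}(B_0)}$. Summing proves (7). ∎

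## 4. The lower bound in Theorem A

Suppose $\ell\ge1$ and $u$ agrees on $\frac12B=B(x,r/2)$ with an element of $\mathcal P_{m-1}$. Equivalence of norms on $\mathcal P_{m-1}/\mathcal P_k$ gives, for every unit vector $e$,
$$r^{k+1}|\partial_e^{k+1}u(x)|\lesssim\inf_{P\in\mathcal P_k}\langle|u-P|\rangle_{\frac12B}\lesssim E(u;B).\tag{8}$$

### 4.1. The terms $L$ and $I$

This step needs no assumption on $\Omega$. Fix $\psi\in C_c^\infty(B(0,1))$ with $\psi\ge0$ and $\psi=1$ on $B(0,1/2)$. For $i\in\mathbb Z$, put
$$\rho_i=2^ir,\qquad\psi_i(y)=\psi\big((y-x)/\rho_i\big),\qquad J_i=[2^{in}b,2^{(i+1)n}b).$$
Let $0\le f\in X$, extended by zero, and let $a_i=\langle f\rangle_{J_i}$. The sets $S_i=\Omega\cap B(x,\rho_i)\setminus B(x,\rho_{i-1})$ are disjoint, and $|S_i|\le|J_i|$. By (F1),
$$\Big\|\sum_ia_i\chi_{S_i}\Big\|_{X(\Omega)}\le\|f\|_X.\tag{9}$$

*The term $L$.* By monotone convergence we may assume that $f$ vanishes near $0$. Then $u=\sum_{i\le-1}a_i\rho_i^m\psi_i$ is a finite sum. We have $|\nabla^mu|\lesssim\sum a_i\chi_{S_i}$ and $\|u\|_{L^1}\lesssim\|f\|_{L^1}$. By (9), $\|u\|\lesssim\|f\|_X$.

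Let $s\in J_i$ with $i\le-1$. The ball $B(x,\rho_{i-1})$ has measure greater than $4^{-n}s$, and $u\ge\sum_{j=i}^{-1}a_j\rho_j^m$ on it. Thus
$$u^*(4^{-n}s)\gtrsim\int_s^bf(t)t^{m/n-1}dt\qquad(0<s<b).$$
Since $u=0$ outside $\frac12B$, every $P\in\mathcal P_k$ satisfies
$$\|P\|_{L^\infty(B)}\lesssim\langle|P|\rangle_{B\setminus\frac12B}\lesssim\|u-P\|_{Y(B)}.$$
So $\|u\|_{Y(B)}\lesssim E(u;B)$. Boundedness of dilations now gives $L(b)\lesssim\Phi(B)$. This proves case 1.

*The term $I$.* Let $\ell\ge1$. If $\ell\ge n$ or $b>1/2$, then $I(b)\approx1$, and we apply (8) to $u=(y_1-x_1)^{k+1}$.

Otherwise $I(b)\approx\|s^{\ell/n-1}\chi_{(b,1)}\|_{X'}$, by translation and monotonicity. Take the finite sum
$$u=(y_1-x_1)^{k+1}\sum_{i\ge0}a_i\rho_i^\ell\psi_i .$$
Since $k+1<m$, we again have $|\nabla^mu|\lesssim\sum a_i\chi_{S_i}$ and $\|u\|\lesssim\|f\|_X$. On $\frac12B$ we have $u=c\,(y_1-x_1)^{k+1}$ with $c\approx\int_b^1f(s)s^{\ell/n-1}ds$. By (8) and duality, $r^{k+1}I(b)\lesssim\Phi(B)$.

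### 4.2. Smooth cutoffs in an arbitrary domain

**Lemma 2.** *Let $\Sigma\subset\Omega$ be relatively closed, let $U$ be a component of $\Omega\setminus\Sigma$, and let $\rho>0$. Let $N$ be the union of all connected open subsets of $\Omega$ that meet $\Sigma$ and have diameter less than $\rho$. Then there is $\eta\in C^\infty(\Omega)$ such that $|\nabla^j\eta|\le C(n,j)\rho^{-j}$ for all $j\ge 0$, and $\eta=\chi_U$ near each point of $\Omega\setminus N$.*

*Proof.* Take a locally finite, boundedly overlapping cover of $\mathbb R^n$ by open balls $O_i$ of diameter $\rho/2$, with a partition of unity $\phi_i\in C_c^\infty(O_i)$ satisfying $|\nabla^j\phi_i|\le C\rho^{-j}$. Let $W_i$ be the union of those components of $O_i\cap\Omega$ that meet $U$.

The function $\chi_{W_i}$ is locally constant on $O_i\cap\Omega$. Hence $\eta=\sum_i\phi_i\chi_{W_i}$ is smooth in $\Omega$ and satisfies the stated bounds.

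Let $y\in\Omega\setminus N$ and $y\in O_i$. The component of $O_i\cap\Omega$ containing $y$ misses $\Sigma$. It is therefore contained in $U$ or disjoint from $U$, so $\chi_{W_i}=\chi_U$ on it. The other $\phi_i$ vanish near $y$. Thus $\eta=\chi_U$ near $y$. ∎

Note that $\Sigma\subset N$, so $\eta$ is constant near each point of $\Omega\setminus N$.

### 4.3. The term $G$

Let $\ell\ge1$ and let the system be separating. By Lemma 1, the points $z\in\mathcal Z$ with $\min(|z-x|,|z-x_0|)\le5Ad(z)$ contribute at most $CR$ to the right side of (3). This contribution is controlled by §4.1.

Split the remaining points into $2n$ classes $\mathcal Z_e$, indexed by $e\in\{\pm e_1,\dots,\pm e_n\}$, so that $e\cdot(x-z)\ge|x-z|/\sqrt n$ on $\mathcal Z_e$. By (3) and duality, it suffices to prove, for each $e$ and each $0\le f\in X(\Omega)$, that
$$r^{k+1}\sum_{z\in\mathcal Z_e}w_z\int_{D_z}f\lesssim\Phi(B)\|f\|_{X(\Omega)}.\tag{10}$$

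For $z\in\mathcal Z_e$, apply Lemma 2 to $\Sigma_z$, the component containing $x$, and $\rho=d(z)/A$. This gives $\eta_z$ and $N_z\subset B(z,2Ad(z))$. Since $|x-z|>5Ad(z)$ and $d(x)\le|x-z|+d(z)$, this ball misses $B(x,d(x)/2)$. In the same way it misses $B_0$. By (S1), $\eta_z=1$ on $\frac12B$ and $\eta_z=0$ on $B_0$.

Define
$$u(y)=\sum_{z\in\mathcal Z_e}\langle f\rangle_{D_z}\,d(z)\,\big(e\cdot(y-z)\big)^{m-1}\eta_z(y).$$
Near each point outside $N_z$, the term indexed by $z$ is a polynomial of degree less than $m$. On $N_z$ we have $|y-z|\lesssim d(z)$. The Leibniz rule therefore gives
$$|\nabla^mu|\lesssim\mathcal Tf:=\sum_{z\in\mathcal Z_e}\langle f\rangle_{D_z}\chi_{N_z}.$$

We check that $\mathcal T$ is bounded on $X(\Omega)$.

*Case 2.* The operator is bounded on $L^1$, because $|N_z|\lesssim|D_z|$ and the $D_z$ have bounded overlap. If $N_z\cap N_{z'}\ne\emptyset$, some curve of diameter less than $(d(z)+d(z'))/A$ joins $\Sigma_z$ to $\Sigma_{z'}$. Then $\kappa(z,z')\le A$ by (S2). By (2), the sets $N_z$ have bounded overlap, so $\mathcal T$ is bounded on $L^\infty$. Now apply (F1).

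*Case 3.* We use Bojarski's duality argument. For $g\ge0$ extended by zero, $\int_{N_z}g\lesssim|D_z|\inf_{D_z}Mg$. Hence
$$\int g\,\mathcal Tf\lesssim\int f\,Mg\lesssim\|f\|_{X(\Omega)}\|g\|_{X'(\Omega)}.$$

As $u=0$ on $B_0$, we get $\|u\|\lesssim\|f\|_{X(\Omega)}$ in both cases. On $\frac12B$ the function $u$ is a polynomial of degree less than $m$, and
$$\partial_e^{k+1}u(x)=\frac{(m-1)!}{(\ell-1)!}\sum_{z\in\mathcal Z_e}\langle f\rangle_{D_z}d(z)\big(e\cdot(x-z)\big)^{\ell-1}\gtrsim\sum_{z\in\mathcal Z_e}w_z\int_{D_z}f .$$
Now (8) gives (10). Theorem A is proved. ∎

## 5. Proof of Theorem B

Let $\Omega$ be Gromov hyperbolic, and write $[p,q]$ for a quasihyperbolic geodesic. We use the *ball separation theorem* ([BHK], [BB, Theorem 0.1]). It gives $A_0\ge1$ such that, for every curve $\sigma\subset\Omega$ from $p$ to $q$,
$$\operatorname{dist}(y,\sigma)\le A_0d(y)\qquad(y\in[p,q]).\tag{11}$$
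Constants in this section depend only on $n,\delta,A_0$.

The next lemma is a form of Pommerenke's diameter version of the Gehring–Hayman theorem. For Gromov hyperbolic domains that theorem is in [ZRG]. We include a direct proof.

**Lemma 3.** *If $\sigma\subset\Omega$ joins $p$ to $q$ and $\kappa(p,q)\ge1$, then $d(y)\le C\operatorname{diam}\sigma$ for all $y\in[p,q]$.*

*Proof.* Let $\Delta=\operatorname{diam}\sigma$. By (F2), $d(p)\le2\Delta$. Choose points $p=q_0,\dots,q_J=q$ on $\sigma$ with $\kappa(q_j,q_{j+1})\le1$. Choose geodesics $g_j=[p,q_j]$, with $g_J$ the given one. Put $h_j=\log_+(\max_{g_j}d/\Delta)$. Since $g_{j+1}$ lies within distance $\delta+1$ of $g_j$,
$$h_{j+1}\le h_j+\delta+1 .$$

By (11), each $y\in g_j$ with $|y-p|\ge2\Delta$ belongs to
$$F=\{y\in\Omega:|y-p|\le2A_0d(y)\}.$$
By (F2), for each $\rho>0$ the set $F\cap\{\rho\le|y-p|\le2\rho\}$ is a union of $\nu=\nu(n,A_0)$ pieces of $\kappa$-diameter at most $1$.

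Call a subarc of $g_j$ an *excursion* if it lies in $\{|y-p|\ge2\Delta\}$ and has both ends on the sphere $|y-p|=2\Delta$. Let $\lambda_j$ be the supremum of the $\kappa$-lengths of the excursions of $g_j$, or $0$ if there are none. Both ends of $g_j$ lie in $B(p,2\Delta)$, and $d\le4\Delta$ on the closure of this ball. Hence
$$h_j\le\log4+\lambda_j .$$
Conversely, an excursion meets at most $C(1+h_j)$ dyadic shells, and a geodesic spends $\kappa$-length at most $1$ in each piece. So $\lambda_j\le C(1+h_j)$. Combining these estimates, for some constant $\Lambda\ge4$,
$$1+\lambda_{j+1}\le\Lambda(1+\lambda_j),\qquad\lambda_0=0.\tag{12}$$

The length of an excursion equals the $\kappa$-distance between its ends. These ends lie in $\nu$ fixed pieces. Hence all nonzero $\lambda_j$ lie in a fixed union of $\nu^2$ closed intervals of length $2$.

It follows that the sequence $1+\lambda_j$ visits at most $2\nu^2$ of the intervals $[\Lambda^i,\Lambda^{i+1})$, $i\ge1$. By (12) it cannot jump upwards over any of them. So $1+\lambda_j<\Lambda^{2\nu^2+1}$ for all $j$, which bounds $h_J$. ∎

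**Proposition 4.** *Let $\tau=2\delta+1$. There is $C_1$ with the following property. Let $\gamma:[0,T]\to\Omega$ be a geodesic from $x$ to $x'$, parametrized by $\kappa$-length, and put $d_t=d(\gamma(t))$. Then there are relatively closed sets $\Sigma_t$, $0\le t\le T$, such that:*

- *$\gamma(t)\in\Sigma_t\subset\Omega\cap\overline B(\gamma(t),C_1d_t)$;*
- *$\Sigma_t$ meets every curve in $\Omega$ from $x$ to $x'$;*
- *if $|s-t|\ge4\tau$, every curve in $\Omega$ meeting $\Sigma_s$ and $\Sigma_t$ has diameter at least $(d_s+d_t)/C_1$.*

*Proof.* Consider the Gromov product
$$\beta(y)=\tfrac12\big(\kappa(x,y)-\kappa(x',y)+T\big).$$
It is $1$-Lipschitz for $\kappa$, and $\beta(\gamma(t))=t$.

Suppose that $\beta(p)\le t-\tau$ and $\beta(q)\ge t+\tau$, and put $z=\gamma(t)$. By hyperbolicity, $z$ is within $2\delta$ of $[x,p]\cup[p,q]\cup[q,x']$. If it were within $2\delta$ of $[x,p]$, we would have
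$$\kappa(x,p)\ge t+\kappa(z,p)-4\delta,\qquad\kappa(x',p)\le T-t+\kappa(z,p).$$
This gives $\beta(p)\ge t-2\delta$, a contradiction. The side $[q,x']$ is excluded symmetrically. So $z$ is within $2\delta$ of $[p,q]$.

Also $\kappa(p,q)\ge2\tau\ge1$. By (11), Lemma 3 and (F2), every curve $\sigma\subset\Omega$ from $p$ to $q$ satisfies
$$\operatorname{dist}(\gamma(t),\sigma)\le C_0d_t,\qquad\operatorname{diam}\sigma\ge d_t/C_0,\tag{13}$$
where we may take $C_0\ge e^\tau$. Define
$$\Sigma_t=\{y\in\Omega:|\beta(y)-t|\le\tau,\ |y-\gamma(t)|\le C_0d_t\}.$$

If $t\le\tau$ or $t\ge T-\tau$, this set contains $x$ or $x'$. Otherwise, a curve from $x$ to $x'$ has a subarc that runs from $\{\beta=t-\tau\}$ to $\{\beta=t+\tau\}$ inside $\{|\beta-t|\le\tau\}$. By (13), this subarc meets $\Sigma_t$.

Finally, let $s\ge t+4\tau$. A curve meeting $\Sigma_t$ and $\Sigma_s$ joins a point with $\beta\le t+\tau$ to a point with $\beta\ge s-\tau$. Apply (13) at the parameters $t+2\tau$ and $s-2\tau$. Since $d_{t+2\tau}\approx d_t$ and $d_{s-2\tau}\approx d_s$, the diameter is $\gtrsim d_s+d_t$. ∎

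Theorem B follows on taking $x'=x_0$ and $A=\max(C_1,4\tau)$. Corollary C follows because the embedding is equivalent to $\sup_B\Phi(B)/\omega(B)<\infty$.

## 6. Consequences

In this section constants may also depend on $p$.

### 6.1. Explicit forms and optimal spaces

For $Y=L^1$, formula (6) gives
$$L(b)=b^{-1}\|s^{m/n}\chi_{(0,b)}\|_{X'}\approx r^{m-n}\|\chi_{(0,b)}\|_{X'}.$$
If $\ell\ge1$, this is $\lesssim r^{k+1}I(b)$, so $\Psi(B)\approx r^{k+1}(I(b)+G(x))$. On a John domain, (3) and Lemma 1 give $G(x)\lesssim I(b)$. This recovers (1).

The size of $L(b)$ is the same for the stronger local norm $Y=L^{n/(n-m),1}$ if $m<n$, and for $Y=L^\infty$ if $m\ge n$. Indeed, $H'g\lesssim1$ in these cases. So the embeddings of [CCPS] improve automatically to these norms.

For geodesics and $X=L^p$, $1<p\le\infty$, the geometric term is a line integral:
$$G(x)\approx1+\Big(\int_{\gamma_x}(|x-z|+d(z))^{(\ell-1)p'}\,d(z)^{(1-n)(p'-1)}\,ds(z)\Big)^{1/p'}.$$
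This follows from (3), because the length of $\gamma_x\cap D_z$ is comparable to $d(z)$. The only exception is $\gamma_x\subset D_z$, and then both sides are comparable to $1$.

In the setting of Corollary C, the estimate $\Phi\approx\Psi$ has three further consequences.

- The optimal target is given by $\omega=\Psi$, when $\Psi$ is finite.
- The vanishing property $\lim_{t\to0}\sup_{\|u\|\le1}\sup_{|B|\le t}E(u;B)/\omega(B)=0$ holds if and only if $\lim_{t\to0}\sup_{|B|\le t}\Psi(B)/\omega(B)=0$.
- For given $\omega$, the largest admissible $X$ has norm $\sup_B\sup_h\omega(B)^{-1}\int_0^1f^*h^*$. Here $h$ runs over the functions $h_g$ in (6) and, if $\ell\ge1$, over $K_x$ and $(s+b)^{-(1-\ell/n)_+}$. If this expression is infinite for $f=1$, no $X$ is admissible.

The last assertion holds because, by duality, the criterion says exactly that this expression is $\lesssim\|f\|_X$.

### 6.2. The criterion (1) forces the John condition

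**Theorem D.** *Let $\Omega$ admit a separating system. Let $Y=L^1$ and $X=L^p$, with $p\ge1$ and $1<\ell p<n$. Then $E(u;B)\le Cr^{m-n/p}\|u\|$ holds for all $u$ and $B$ if and only if $\Omega$ is a John domain.*

For example, if $n\ge3$ and $2\le m\le n$, such a domain satisfies $V^mL^{n/m}(\Omega)\to\mathrm{BMO}(\Omega)$ exactly when it is John. In [BK1] the John condition is deduced from the first-order Sobolev–Poincaré inequality.

*Proof.* Sufficiency follows from §6.1, since $I(b)\approx r^{\ell-n/p}$.

For necessity, apply case 3 of Theorem A to $B(x,d(x))$. This gives
$$G(x)\lesssim d(x)^{\ell-n/p}\qquad(x\in\Omega).\tag{14}$$
By (3), the numbers
$$c_z=\Big(\frac{|x-z|+d(z)}{d(x)}\Big)^{\ell-1}\Big(\frac{d(x)}{d(z)}\Big)^{n/p-1},\qquad z\in\mathcal Z,$$
have $l^{p'}$-norm bounded independently of $x$. The first factor is at least $1$, so $d(z)\gtrsim d(x)$ on $\mathcal Z$.

We claim that $\mathcal Z'=\{z\in\mathcal Z:d(z)\le2d(x)\}$ has bounded cardinality. If $p>1$, this holds because $c_z\gtrsim1$ on $\mathcal Z'$. If $p=1$, then $\ell\ge2$. Hence $|x-z|\lesssim d(x)\approx d(z)$ on $\mathcal Z'$, and a volume count applies.

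Follow the chain (4) until it first reaches a point of $\mathcal Z\setminus\mathcal Z'$ or $x_0$. We obtain a constant $\Lambda$ and a point $x'$ with $\kappa(x,x')\le\Lambda$, such that $d(x')>2d(x)$ or $x'=x_0$. Iterating gives a finite sequence $x=x^{(0)},x^{(1)},\dots$ ending at $x_0$.

Join consecutive points by geodesics. On the $i$-th geodesic, $d\ge e^{-\Lambda}d(x^{(i)})$. The total Euclidean length up to its end is at most
$$\Lambda e^\Lambda\sum_{j\le i}d(x^{(j)})\le2\Lambda e^\Lambda d(x^{(i)}).$$
So the concatenation is a John curve. ∎

**Remark.** The lower bound in Theorem A needs some geometric hypothesis. Remove from $\mathbb B$ a relatively closed discrete set so dense that $d(y)\le\operatorname{dist}(y,\partial\mathbb B)^2$. The resulting domain is not John. Its Sobolev spaces are those of $\mathbb B$, so the inequality in Theorem D holds. But no system of curves satisfies (14), since (14) alone implies the John condition.

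### 6.3. Cusps

Let $\Omega=\{(y',y_n):0<y_n<h,\ |y'|<y_n^\lambda\}$, where $\lambda>1$ and $|\Omega|=1$. Put $Q=1+\lambda(n-1)$. Here $V^mX=W^mX$.

**Theorem E.** *For $Y=L^1$, $\ell\ge1$, every $X$ and all small $r$,*
$$\sup_{x:\,d(x)\ge r}\Phi(B(x,r))\approx r^{k+1}\Big(I(r^n)+\big\|(s+r^{Q/\lambda})^{-(1-\ell/Q)_+}\big\|_{X'}\Big).$$
*For $X=L^p$ with $\ell p<Q$, this is comparable to $r^{k+1+(\ell-Q/p)/\lambda}$.*

*Proof.* Take $x_0=(0,h/2)$. If $x_n\ge h/2$, use a John curve of the Lipschitz domain $\Omega\cap\{y_n>h/4\}$. Otherwise, move horizontally to the axis and then along the axis.

For $y_n\le3h/4$ we have $d(y)\approx y_n^\lambda-|y'|$. So for large $A$, only points of the axial segment can be remote. Let $\Sigma_z$ be the horizontal section of $\Omega$ through $z$. Then (S1) is clear. Condition (S2) holds because $\kappa(z,z')>1$ implies $|z_n-z_n'|\ge(d(z)+d(z'))/4$. Thus Theorem A applies.

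By Lemma 1, $K_x\lesssim R$ on the part of $T_x$ around the non-axial pieces. Around the axial segment,
$$K_x(y)\lesssim y_n^{\ell-Q},\qquad y_n\gtrsim x_n\ge r^{1/\lambda}.$$
Since $|\Omega\cap\{y_n<t\}|=(t/h)^Q$, rearranging gives the upper bound.

For the lower bound, take $x$ on the axis near the tip with $d(x)=r$, so that $x_n\approx r^{1/\lambda}$. Then $K_x(y)\approx y_n^{\ell-Q}$ on $\{2x_n<y_n<h/2,\ |y'|<cy_n^\lambda\}$. Hence $K_x^*(s)\gtrsim(s+r^{Q/\lambda})^{-(1-\ell/Q)_+}$ for $s$ below a fixed constant, which suffices.

For $X=L^p$ with $\ell p<Q$, the second norm is comparable to $r^{(\ell-Q/p)/\lambda}$. It dominates $I(r^n)$, because this exponent is negative and at most $\ell-n/p$. ∎

On John domains, [CCPS, Theorem 2.1] shows that a Morrey embedding implies the corresponding Marcinkiewicz embedding, that is, the same bound for means over arbitrary sets of measure $r^n$. This fails on cusps.

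Indeed, for $k=-1$ and $mp<Q$, the optimal Morrey bound is $r^{(m-Q/p)/\lambda}$. Now take $u=t^{m-Q/p}\zeta(y_n/t)$, where $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ on $[0,1]$. Then $\|u\|\lesssim1$. The set $\Omega\cap\{y_n<t\}$ has measure $r^n\approx t^Q$, and the mean of $u$ on it is comparable to $r^{(m-Q/p)n/Q}$. This is of strictly larger order as $r\to0$, since $n/Q>1/\lambda$.

### 6.4. Extension domains

Call $\Omega$ an *$L^m_p$-extension domain* if every $u$ with $\nabla^mu\in L^p(\Omega)$ has an extension $\tilde u$ with $\|\nabla^m\tilde u\|_{L^p(\mathbb R^n)}\le C\|\nabla^mu\|_{L^p(\Omega)}$.

**Theorem F.** *Let $\Omega\subset\mathbb R^n$ be bounded and Gromov hyperbolic. Let $m\ge1$, $n<p\le\infty$ and $\alpha=(p-n)/(p-1)$, with $\alpha=1$ if $p=\infty$. Then $\Omega$ is an $L^m_p$-extension domain if and only if any $x,x'\in\Omega$ are joined by a curve $\gamma\subset\Omega$ with*
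$$\int_\gamma d^{\alpha-1}ds\le C|x-x'|^\alpha .$$

Sufficiency holds without hyperbolicity. It is due to Shvartsman for $p<\infty$ and to Whitney for $p=\infty$; see [SZ, §1]. Necessity was known for $m=1$ [BK2], for simply connected planar domains with $p<\infty$ [SZ], and for finitely connected planar domains with $p=\infty$ [Z].

*Proof of necessity.* Extension and Morrey's inequality give, for smooth $u$,
$$|\nabla^{m-1}u(x)-\nabla^{m-1}u(x')|\lesssim|x-x'|^{1-n/p}\|\nabla^mu\|_{L^p(\Omega)}.\tag{15}$$
If $|x-x'|\le d(x)/2$, the segment is a suitable curve. Otherwise, let $\gamma$ be a geodesic from $x$ to $x'$ and use Proposition 4.

Let $t$ run over the multiples of $4\tau$ in $[4\tau,T-4\tau]$. Apply Lemma 2 to $\Sigma_t$, the component containing $x$, and $\rho=d_t/C_1$. By the last property in Proposition 4, the resulting sets $N_t$ are disjoint and contain neither $x\in\Sigma_0$ nor $x'\in\Sigma_T$. So $\eta_t=1$ near $x$ and $\eta_t=0$ near $x'$. Put
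$$u(y)=\sum_td_t^\alpha\,\big(e_1\cdot(y-\gamma(t))\big)^{m-1}\eta_t(y),\qquad S=\sum_td_t^\alpha .$$

The left side of (15) is at least $S$. Also $|\nabla^mu|\lesssim\sum_td_t^{\alpha-1}\chi_{N_t}$ and $|N_t|\lesssim d_t^n$. Since $(\alpha-1)p+n=\alpha$ for finite $p$, we get $\|\nabla^mu\|_{L^p}\lesssim S^{1/p}$, where the right side means $1$ if $p=\infty$.

Thus (15) gives $S\lesssim|x-x'|^\alpha$. By (F2),
$$\int_\gamma d^{\alpha-1}ds=\int_0^Td_t^\alpha\,dt\lesssim S+d(x)^\alpha\lesssim|x-x'|^\alpha.\qquad∎$$

## References

[ACPS] A. Alberico, A. Cianchi, L. Pick, L. Slavíková, *Fractional Orlicz–Sobolev embeddings into Campanato type spaces*, arXiv:2506.13669.

[BB] Z. Balogh, S. Buckley, *Geometric characterizations of Gromov hyperbolicity*, Invent. Math. 153 (2003).

[BHK] M. Bonk, J. Heinonen, P. Koskela, *Uniformizing Gromov hyperbolic spaces*, Astérisque 270 (2001).

[BK1] S. Buckley, P. Koskela, *Sobolev–Poincaré implies John*, Math. Res. Lett. 2 (1995).

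[BK2] S. Buckley, P. Koskela, *Criteria for imbeddings of Sobolev–Poincaré type*, Int. Math. Res. Not. (1996).

[BS] C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[CCPS] P. Cavaliere, A. Cianchi, L. Pick, L. Slavíková, *Higher-order Sobolev embeddings into spaces of Campanato and Morrey type*, arXiv:2404.09702.

[CP] A. Cianchi, L. Pick, *Sobolev embeddings into spaces of Campanato, Morrey, and Hölder type*, J. Math. Anal. Appl. 282 (2003).

[CPS] A. Cianchi, L. Pick, L. Slavíková, *Higher-order Sobolev embeddings and isoperimetric inequalities*, Adv. Math. 273 (2015).

[GO] F. Gehring, B. Osgood, *Uniform domains and the quasi-hyperbolic metric*, J. Analyse Math. 36 (1979).

[KP] R. Kerman, L. Pick, *Optimal Sobolev imbeddings*, Forum Math. 18 (2006).

[M] V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.

[SZ] P. Shvartsman, N. Zobin, *On planar Sobolev $L^m_p$-extension domains*, Adv. Math. 287 (2016); arXiv:1410.3100.

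[Z] N. Zobin, *Extension of smooth functions from finitely connected planar domains*, J. Geom. Anal. 9 (1999).

[ZRG] Q. Zhou, A. Rasila, T. Guan, *Pommerenke's theorem on Gromov hyperbolic domains*, arXiv:2109.12780.
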